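\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{12pt}{12pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }
  {\ $\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Semipositive forms on hyperk\"ahler manifolds\\[2mm]
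and effectivity with real coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\theta\neq 0$ be a smooth, closed, semipositive $(1,1)$-form of
volume zero on a simple hyperk\"ahler manifold $M$, $\dim_\C M=2n$.
We make no integrality assumption on $\theta$. We prove that the
smallest rational subspace of $H^2(M)$ containing $[\theta]$ is totally
isotropic. Its dimension is therefore 1, 2 or 3, and each value occurs
for every $n$. It follows that Verbitsky's effectivity theorem holds for
$\R$-line bundles: such a bundle is semipositive if and only if it is
semiample. For irrational classes we find a substitute for the
Lagrangian fibration. The closure of almost every null leaf of $\theta$
is a compact submanifold, of real codimension between $1$ and $n$, and is
a fiber of a proper submersion defined in its neighbourhood.
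\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nef line bundles and Lagrangian fibrations}

In this paper $M$ is a {\bf simple hyperk\"ahler manifold}: a compact,
simply connected K\"ahler manifold whose holomorphic 2-forms are the
multiples of a symplectic form $\Omega$. We write $\dim_\C M=2n$, and
denote the Bogomolov--Beauville--Fujiki form by $q$. Our starting point
is the following theorem of Verbitsky.

\begin{theorem}\label{thm:V}
(\cite{V2}) Let $L$ be a non-trivial line bundle on $M$ with $q(L,L)=0$.
If $L$ has a smooth metric of semipositive curvature, then a positive
power of $L$ has a non-zero section.
\end{theorem}

For related non-vanishing results, see \cite{COP} and \cite{HLL}.
Theorem~\ref{thm:V} was a step towards the hyperk\"ahler SYZ conjecture.
Proofs of this conjecture were recently given by Engel and Mauri and,
independently, by OpenAI.

\begin{theorem}\label{thm:SYZ}
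(\cite[Theorem 1.2]{EM}, \cite{OAI}) Let $L$ be a non-trivial nef line
bundle on $M$ with $q(L,L)=0$. Then a positive power of $L$ is the
pullback of an ample bundle under a holomorphic Lagrangian fibration.
\end{theorem}

For line bundles, then, the metric is not needed. The situation changes
when real coefficients are allowed. Take a projective K3 surface whose
Picard lattice has rank 2 and represents neither $0$ nor $-2$. The
boundary rays of its nef cone are irrational. They contain no non-zero
effective $\R$-divisor, because all curves have positive square. So
Theorem~\ref{thm:SYZ} is false for real classes. We shall see that
Theorem~\ref{thm:V} remains true for $\R$-line bundles, and we shall
describe what happens for arbitrary real $(1,1)$-classes.

\subsection{The Bogomolov--Beauville--Fujiki form and rational hulls}

The form $q$ is defined over $\Q$. It has signature $(3,b_2-3)$ on
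$H^2(M,\R)$ and $(1,b_2-3)$ on $H^{1,1}(M,\R)$. For a $(1,1)$-class $a$,
the number $q(a,a)$ is a positive multiple of
$\int_M a^2\wedge(\Omega\wedge\bar\Omega)^{n-1}$ (\cite{Bea}). Fujiki's
formula (\cite{Fuj}) says that $\int_M a^{2n}$ is a fixed positive
multiple of $q(a,a)^n$. Polarizing it, we get a constant $\lambda>0$ with
\begin{equation}\label{eq:fujiki}
\int_M a^n\wedge b^n=\lambda\, q(a,b)^n
\quad\text{for } a,b\in H^2(M,\C),\ q(a,a)=0.
\end{equation}
We also use the following symmetry of the cohomology ring.

\begin{theorem}\label{thm:LLV}
(\cite{V1}, \cite{LL}) The action of $\mathfrak{so}(H^2(M,\R),q)$ on
$H^2(M,\R)$ extends to an action on $H^*(M,\R)$ by derivations. The Weil
operator, equal to $\sqrt{-1}(j-k)$ on $H^{j,k}(M)$, is the action of an
element of this Lie algebra.
\end{theorem}

\begin{definition}
The {\bf rational hull} of $\alpha\in H^2(M,\R)$ is the smallest subspace
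$W\subset H^2(M,\Q)$ with $\alpha\in W\otimes\R$. We call $\alpha$
{\bf irrational} if $\dim W>1$.
\end{definition}

The group $\operatorname{Aut}(\C)$ of field automorphisms acts on
$H^*(M,\Q)\otimes\C$, and a subspace is invariant exactly when it is
defined over $\Q$. Hence $W\otimes\C$ is spanned by the conjugates
$\sigma(\alpha)$, $\sigma\in\operatorname{Aut}(\C)$.

\subsection{Semipositive forms and effectivity}

\begin{definition}
A real $(1,1)$-class is {\bf semipositive} if it contains a smooth,
closed $(1,1)$-form $\theta\geq0$. Such a form is {\bf parabolic} if
$\theta\neq0$ and $q([\theta],[\theta])=0$. An {\bf $\R$-line bundle} is
an element of $\operatorname{Pic}(M)\otimes\R\subset H^{1,1}(M,\R)$. It
is {\bf semiample} if it is a non-negative linear combination of
semiample line bundles.
\end{definition}

Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $\theta$ be a parabolic semipositive form on a simple hyperk\"ahler
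manifold, and $W$ the rational hull of $[\theta]$. Then $q$ vanishes
identically on $W$. In particular, $\dim W\leq3$, and
$(W\otimes\R)\cap H^{1,1}(M)=\R[\theta]$.
\end{theorem}

The bound is sharp: for every $n$, all three values of $\dim W$ occur
(Theorem~\ref{thm:examples}). Theorem~\ref{thm:main} removes the
integrality assumption from Theorem~\ref{thm:V}.

\begin{corollary}\label{cor:main}
Let $M$ be a simple hyperk\"ahler manifold.
\begin{description}
\item[(i)] A non-zero semipositive $\R$-line bundle $L$ with $q(L,L)=0$
is a positive multiple of a semiample line bundle. In particular, it is
the class of an effective $\R$-divisor.
\item[(ii)] An $\R$-line bundle on $M$ is semipositive if and only if it
is semiample.
\item[(iii)] At most countably many isotropic rays in $H^{1,1}(M,\R)$ are
semipositive.
\end{description}
\end{corollary}

Theorem~\ref{thm:main} comes from a description of the null foliation of
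$\theta$, which plays the part of Theorem~\ref{thm:SYZ} for irrational
classes.

\begin{theorem}\label{thm:leaves}
Let $\theta$ be a parabolic semipositive form on $M$, and $U$ the
non-empty open set where $\theta^n\neq0$. For almost every $x\in U$, the
closure $Z\subset M$ of the leaf of $\ker\theta$ through $x$ is a compact
submanifold. It is a fiber of a proper smooth submersion from an open
subset of $M$ onto a ball in $\R^m$, constant on the leaves. Moreover:
\begin{description}
\item[(i)] If $\dim W=1$, then $m=2n$, and $Z$ is a fiber of a
holomorphic Lagrangian fibration.
\item[(ii)] If $\dim W>1$, then $1\leq m\leq n$, and $\Omega^n|_Z$ is not
exact.
\end{description}
\end{theorem}

The proof goes as follows. The symplectic form turns $\theta$ into a
metric on its own null leaves. In Section~\ref{sec:null} we show that
this metric is complete and flat. The foliation is Riemannian, but $U$ is
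not compact, and holonomy maps cannot always be continued; this already
happens at the singular fibers of an elliptic K3 surface. The main step
(Section~\ref{sec:hol}) is to continue them along almost every geodesic.
The Haefliger--Salem theory then gives smooth functions on $U$ which are
constant on the leaves. In Section~\ref{sec:int} we extend these
functions to $M$ and show that they are not all constant. They allow us
to represent $[\theta]^n$ by two forms with disjoint supports. Since the
classes supported in an open set form a rational subspace, $[\theta]^n$
is orthogonal to all of its Galois conjugates (Section~\ref{sec:hull}).

Filip and Tosatti (\cite{FT}) gave examples of irrational nef classes on
K3 surfaces which are not semipositive. Sibony, Soldatenkov and Verbitsky
(\cite{SSV}) showed that sufficiently general isotropic nef classes
contain only one closed positive current. For classes of numerical
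dimension one, Koike (\cite{Koi}) obtained Levi-flat hypersurfaces and a
holomorphic foliation, assuming that the semipositive representative is
not unique. This is the closest predecessor of Theorem~\ref{thm:leaves}
for $n=1$. Our examples are built from the K3 surfaces of Koike and
Uehara (\cite{KU}). Theorem~\ref{thm:SYZ} is used only for
$\dim W=1$, and the proof of Theorem~\ref{thm:main} does not depend on it.

\section{The null foliation of a parabolic form}\label{sec:null}

In Sections~\ref{sec:null}--\ref{sec:hull} we fix a parabolic
semipositive form $\theta$, put $\alpha=[\theta]$, and choose a
Ricci-flat K\"ahler form $\omega$. Norms without a subscript refer to
$\omega$. The letter $C$ stands for various positive constants.

\subsection{Completeness of the leaves}

The first lemma is known; compare \cite{V3}.

\begin{lemma}
The form $\theta$ has rank at most $n$. The set $U=\{\theta^n\neq0\}$ is
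non-empty, and $\F=\ker\theta$ is a smooth foliation on $U$ with complex
Lagrangian leaves.
\end{lemma}

\begin{pf}
At a point, write $\theta=\sqrt{-1}\sum a_j\wedge\bar a_j$, with linearly
independent $(1,0)$-forms $a_j$. Then
$\theta^2\wedge(\Omega\wedge\bar\Omega)^{n-1}$ is a positive volume form
times $\sum_{j<k}|a_j\wedge a_k\wedge\Omega^{n-1}|^2$. Its integral is
zero, so the $a_j$ span an isotropic subspace of the cotangent space.
This bounds the rank and shows that the kernel is Lagrangian on $U$. The
kernel is integrable because $d\theta=0$. Finally, $\alpha^n\neq0$ by
\eqref{eq:fujiki}, since $q(\alpha,\omega)>0$.
\end{pf}

Let $N=TU/\F$ be the normal bundle, with the Hermitian metric defined by
$\theta$. The real symplectic form $\operatorname{Re}\Omega$ identifies
$\F$ with $N^*$. This gives a Hermitian metric $g$ on the leaves.

\begin{proposition}\label{prop:complete}
The leaves of $\F$ are complete with respect to $g$, and
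$|v|\leq C|v|_g$ for all $v\in\F$.
\end{proposition}

\begin{pf}
Use $\operatorname{Re}\Omega$ to transfer the symmetric form
$\theta(\cdot,I\cdot)$ from $TM$ to $T^*M$. The result is a smooth
semipositive symmetric bivector $\Pi$ on all of $M$. On $U$ it is the
inverse of $g$. Regard $\Pi$ as an endomorphism of $TM$ by means of
$\omega$, and put $Q=\sqrt\Pi$. The square root of a $C^2$ family of
semipositive matrices is locally Lipschitz (\cite[Theorem 5.2.3]{SV}).
Thus $Q$ is smooth on $U$, with bounded derivative. Its image on $U$ is
$\F$, and $|v|_g=|Q^{-1}v|$ for $v\in\F$. This gives the inequality.

Let $c:[0,\ell[\,\to U$, $\ell<\infty$, be a smooth path in a leaf, of
unit $g$-speed. Extend the unit vectors $Q^{-1}c'(t)$ to smooth vector
fields $u_t$ on $M$, uniformly bounded in $C^1$. Then $c$ is a trajectory
of the fields $Qu_t$, which are tangent to $\F$ and have bounded
derivative on $U$. Their flow preserves $\theta$, and its differential at
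$c(0)$ has norm at most $e^{C\ell}$. Therefore
\[
|\theta^n|(c(t))\geq e^{-2nC\ell}\,|\theta^n|(c(0)).
\]
So $c$ stays in a compact subset of $U$. It has finite length, and hence
converges to a point of $U$. It eventually lies in one plaque, so it
converges in its leaf.
\end{pf}

\subsection{Flatness of the leaves}

The next argument is a version of Lu's theorem that complete special
K\"ahler manifolds are flat (\cite{Lu}). Recall that the {\bf Bott
connection} is the flat connection on $N^*$ along the leaves for which
the differentials of local first integrals are parallel.

\begin{proposition}\label{prop:flat}
The foliation $\F$ is holomorphic. The metric $g$ is flat, and its
Levi-Civita connection corresponds to the Bott connection under
$\F\cong N^*$.
\end{proposition}

\begin{pf}
Choose Darboux coordinates $y_1,\dots,y_{2n}$ for $\theta$ on a local
leaf space. Their Hamiltonian vector fields with respect to
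$\operatorname{Re}\Omega$ are tangent to $\F$, so they commute. They form
a frame of $\F$ in which the fundamental form of $g$ has constant
coefficients. Hence $g$ is K\"ahler.

Fix a leaf $\Lambda$. The Bott connection is $\nabla_va=\iota_v\,da$. For
$a$ of type $(1,0)$ and $v$ of type $(0,1)$ it equals
$\iota_v\bar\partial a$. So the holomorphic conormal bundle of $\Lambda$
is a holomorphic subbundle of the flat bundle $N^*\otimes\C$. We obtain a
real variation of Hodge structures of weight one on $\Lambda$, polarized
by $\theta$. Its Hodge bundle has semipositive curvature, by Griffiths'
formula. The form $\Omega$ identifies this bundle holomorphically with
$T^{1,0}\Lambda$, and the Hodge metric with a constant multiple of $g$.
Therefore $g$ has non-negative Ricci curvature.

The period map sends the universal cover of $\Lambda$ holomorphically to
the Siegel disc, a bounded domain. On a complete manifold with
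non-negative Ricci curvature, bounded harmonic functions are constant
(\cite{Yau}). So the period map is constant, and the complex structure
on $N$ is Bott-parallel. This means that the projection along the plaques
to a complex transversal is holomorphic. It also means that $g$ has
constant coefficients, along each leaf, in the commuting frame above.
\end{pf}

\section{Continuation of holonomy}\label{sec:hol}

By a {\bf transversal} we mean an embedded complex $n$-ball $B\subset U$
transverse to $\F$, with coordinates $z_1,\dots,z_n$. The form $\theta$
is a K\"ahler form on $B$, and holonomy maps between transversals are
holomorphic isometries.

\subsection{Averages of the K\"ahler form along the leaves}

Extend the $z_j$ to local first integrals, and define holomorphic vector
fields $\xi_j$ by $\iota_{\xi_j}\Omega=dz_j$. They commute and are
parallel along the leaves. Let $E(b,p)$ be the image of $b\in B$ under
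the time one flow of $\sum p_j\xi_j$, where the $z_j$ are continued along
the trajectory. The trajectories are geodesics, so
Proposition~\ref{prop:complete} gives a locally biholomorphic map
\[
E:\;B\times\C^n\longrightarrow U .
\]
For each $b$, the map $E(b,\cdot)$ is the universal covering of a leaf.
The form $E^*\Omega^n$ is a constant multiple of the standard holomorphic
volume form. By Proposition~\ref{prop:complete}, $|\partial_pE|$ is
bounded when $b$ stays in a compact set.

Let $H(b,p)$ be the Hermitian matrix of the restriction of $E^*\omega$ to
$\{b\}\times\C^n$. Fix a smooth radial function $\kappa\geq0$ of integral
1, supported in the unit ball of $\C^n$. For $R\geq1$ put
\[
h_R(b)=\int H(b,Rp)\,\kappa(p)\,dp,\qquad D_R=\det h_R .
\]

\begin{lemma}\label{lem:avg}
The following statements hold.
\begin{description}
\item[(i)] For a compact set $B'\subset B$ and $c>0$, there is a constant
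$C$ such that
\[
\int_{B'}\int_{|p|<c}|(\partial_bE)(b,Rp)|^2\,dp\,db\leq CR^2
\quad\text{for all }R\geq1 .
\]
\item[(ii)] The $h_R$ and $D_R$ are bounded in $L^\infty_{\rm loc}(B)$
and in $W^{1,2}_{\rm loc}(B)$.
\item[(iii)] As $R\to\infty$, the $D_R$ converge in $L^1_{\rm loc}(B)$ to
a function $D$ with $\log D\in W^{1,1}_{\rm loc}(B)$.
\end{description}
\end{lemma}

\begin{pf}
Write $E^*\omega=\ddb u$ on the convex set $B\times\C^n$, and put
\[
w_R(b,p)=\frac1{2\pi R^2}\int_0^{2\pi}u(b,Re^{\sqrt{-1}t}p)\,dt .
\]
These functions are plurisubharmonic. Since $H$ is bounded, Jensen's
formula gives
\begin{equation}\label{eq:jensen}
0\leq w_R(b,p)-R^{-2}u(b,0)\leq C|p|^2,
\end{equation}
locally uniformly in $b$. A locally bounded family of plurisubharmonic
functions is bounded in $W^{1,2}_{\rm loc}$, and its Laplacians have
locally bounded mass. The bound on the Laplacians gives (i). As $\kappa$
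is radial,
\begin{equation}\label{eq:hR}
(h_R)_{j\bar k}(b)=\int w_R(b,p)\,
\frac{\partial^2\kappa}{\partial p_j\partial\bar p_k}\,dp ,
\end{equation}
and (ii) follows.

Let $P\to U$ be the bundle of unitary frames of $\F$. The leaves are
complete and flat, so $\C^n$ acts on $P$ by parallel transport along
geodesics. In the coordinates given by $E$, the action translates $p$ by
a vector depending only on $b$ and the frame. It therefore preserves the
finite measure defined by $\Omega^n\wedge\bar\Omega^n$ and the Haar
measure.

Let $f$ be the Gram matrix of $\omega$ in a frame. This is a bounded
function on $P$ with positive definite values. By the mean ergodic
theorem, for each test function $\zeta$ on $\C^n$,
\[
\int f\big((Rv)\cdot x\big)\,\zeta(v)\,dv\ \longrightarrow\
\bar f(x)\int\zeta\qquad\text{in }L^2(P).
\]
Here $\bar f$ is the conditional expectation of $f$ with respect to the
invariant sets, so it is positive definite almost everywhere. Moving $x$
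a bounded distance along its orbit changes the left side by $O(1/R)$. By
Fubini's theorem, the convergence also holds in $L^2_{\rm loc}(P|_B)$.
Passing from unitary frames to the frame $\xi_j$, we find that $H(b,Rp)$
converges weakly on $B\times\C^n$ to a matrix $h(b)$ which is independent
of $p$ and positive definite almost everywhere.

Let $w$ be an $L^1_{\rm loc}$-limit of a subsequence of the $w_R$. For
almost every $b$, the function $w(b,p)-h(b)(p,p)$ is pluriharmonic and
$S^1$-invariant in $p$, hence constant. By \eqref{eq:jensen} it is zero.
So $w_R\to h(b)(p,p)$, and this limit is plurisubharmonic in $(b,p)$. By
\eqref{eq:hR}, $h_R\to h$ and $D_R\to D:=\det h$ in $L^1_{\rm loc}$.

Smooth $h$ by convolution in $b$. We get Hermitian metrics on the trivial
bundle whose squared norms are plurisubharmonic on the total space. They
have seminegative curvature, so the logarithms of their determinants are
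plurisubharmonic. These logarithms decrease almost everywhere to
$\log D$, which is finite almost everywhere. Thus $\log D$ agrees almost
everywhere with a plurisubharmonic function, and lies in
$W^{1,1}_{\rm loc}$.
\end{pf}

\subsection{Holonomy along geodesics}

\begin{theorem}\label{thm:ext}
Let $\gamma:(B_1,b_1)\to(B_2,b_2)$ be a germ of holonomy between two
transversals. Suppose that the Riemannian exponential maps of $B_1$ at
$b_1$ and of $B_2$ at $b_2$ embed the closed balls of radius $r$. Then
$\gamma$ extends to a holomorphic isometry on the geodesic ball
$\mathcal B$ of radius $r$ around $b_1$. On an open subset of full
measure in $\mathcal B$, the germs of this isometry are holonomy germs.
\end{theorem}

\begin{pf}
Put $\hat\gamma=\exp_{b_2}\circ\, d\gamma\circ\exp_{b_1}^{-1}$. This is a
diffeomorphism between the closed balls. Let $E_1$, $E_2$ be the maps
attached to $B_1$, $B_2$. The submanifold $E_1^{-1}(B_2)$ is locally a
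graph over $B_1$, and $\gamma(b)=E_1(b,\beta(b))$ for one of its
holomorphic branches $\beta$.

For each unit vector $v$, continue $\beta$ along the geodesic
$\exp_{b_1}(sv)$, on a maximal interval $0\leq s<s(v)\leq r$. These
segments fill an open set $\mathcal G\subset\mathcal B$, and $\beta$ is
holomorphic on $\mathcal G$. Holonomy maps geodesics to geodesics, so
$E_1(b,\beta(b))=\hat\gamma(b)$ on $\mathcal G$. If $s(v)<r$, then
\begin{equation}\label{eq:escape}
|\beta(\exp_{b_1}(sv))|\to\infty\quad\text{as }s\to s(v).
\end{equation}
Indeed, a finite limit point would lie on $E_1^{-1}(B_2)$, and the branch
through it would continue $\beta$ further. It suffices to prove that
$s(v)=r$ for almost all $v$. Then $\mathcal G$ has full measure, and
$\hat\gamma$ is a holomorphic isometry on $\mathcal B$ by continuity.

For $b\in\mathcal G$, let $A(b)$ be the inverse transpose of the Jacobian
matrix of $\hat\gamma$. The matrices $A$, $A^{-1}$ and $dA$ are bounded
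on $\mathcal G$. The two parametrizations of the leaf through $b$ are
related by
\[
E_1(b,p)=E_2\big(\hat\gamma(b),\,A(b)(p-\beta(b))\big).
\]
Differentiate in $b$, and use $\partial_pE_1=\partial_pE_2\cdot A$ and
the bound on $\partial_pE_2$. This gives
\[
|\partial_pE_1\cdot d\beta|\leq|\partial_bE_1|+C|\partial_bE_2|
+C|p-\beta| ,
\]
with the derivatives of $E_2$ taken at $(\hat\gamma(b),A(p-\beta))$.
Suppose that $|\beta(b)|\leq2R$. Square the inequality and average it in
$p$, with the weight $R^{-2n}\kappa(p/R)$. The left side becomes the
squared $h_R$-norm of $d\beta$, where $h_R$ refers to $B_1$. Since $h_R$
is bounded, this is at least $C^{-1}D_R|d\beta|^2$. Now integrate in $b$.
Apply Lemma~\ref{lem:avg} (i) to $E_1$, and also to $E_2$ after the
change of variables $(b,p)\mapsto(\hat\gamma(b),A(p-\beta))$, which is
injective with Jacobian bounded below. We get
\begin{equation}\label{eq:energy}
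\int_{\mathcal G\cap\{|\beta|\leq2R\}}D_R\,|d\beta|^2\leq CR^2 .
\end{equation}

Choose a smooth function $\chi$ equal to 1 on $[0,1]$ and to 0 on
$[2,\infty[$. Put $f_R=D_R\,\chi(|\beta|/R)$ on $\mathcal G$, and $f_R=0$
on $\mathcal B\setminus\mathcal G$. By \eqref{eq:escape}, $f_R$ is smooth
along each radial geodesic. By \eqref{eq:energy} and
Lemma~\ref{lem:avg} (ii), its radial derivative is bounded in
$L^2(\mathcal B)$, uniformly in $R$. The functions $f_R$ converge in
$L^1$ to $D\cdot1_{\mathcal G}$. So this limit has a weak radial
derivative in $L^2$.

It follows that, on almost every radial geodesic, $D\cdot1_{\mathcal G}$
agrees almost everywhere with a continuous function of $s\in\,]0,r[$. The
same holds for $\log D$, by Lemma~\ref{lem:avg} (iii). On such a
geodesic, $D$ is represented by a continuous positive function, so
$1_{\mathcal G}$ cannot jump. Therefore $s(v)=r$.
\end{pf}

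\subsection{The closure of the holonomy pseudogroup}\label{sub:closure}

Cover $U$ by countably many foliation charts, and let $T$ be the disjoint
union of their transversals, with its K\"ahler form $\theta_T$. Let
$\Gamma$ be the pseudogroup of those local holomorphic isometries of $T$
which are holonomy maps on an open subset of full measure in their
domain.

A pseudogroup is {\bf complete} if any two points have neighbourhoods
$V_1$, $V_2$ such that each of its germs with source in $V_1$ and target
in $V_2$ comes from an element defined on all of $V_1$. The pseudogroup
$\Gamma$ is complete. To extend a germ of $\Gamma$, apply
Theorem~\ref{thm:ext} at a nearby point where it is a holonomy germ.

The same argument shows that all germs of $\Gamma$ come from countably
many elements, because this is true of holonomy. Consequently,
\begin{equation}\label{eq:orbits}
\text{the $\Gamma$-orbit of almost every point of $T$ is its holonomy
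orbit.}
\end{equation}

\begin{theorem}
(Haefliger, Salem; \cite{Hae}, \cite{Sal}) The $C^1$-closure
$\bar\Gamma$ of a complete pseudogroup of isometries $\Gamma$ is a
complete pseudogroup of isometries. Its elements near the identity are
the exponentials of the small sections of a locally constant sheaf of Lie
algebras of Killing fields. Its orbits are closed submanifolds, and they
are the closures of the orbits of $\Gamma$.
\end{theorem}

We recall the usual consequences. By completeness and the
Arzel\`a--Ascoli theorem, the $\bar\Gamma$-saturation of a compact set is
closed. Fix $b\in T$. Let $O$ be its orbit, $\nu$ the normal space to $O$
at $b$, and $K$ the compact group of germs of $\bar\Gamma$ fixing $b$.
For small $r$, let $\Sigma$ be the image under $\exp_b$ of the $r$-ball
$\nu_r\subset\nu$. The flows of the Killing fields move $\Sigma$ over a
tubular neighbourhood of a piece of $O$. An element of $\bar\Gamma$
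taking one point of $\Sigma$ to another commutes with the nearest point
projection to $O$, so it belongs to $K$.

We call $b$ {\bf principal} if $K$ acts trivially on $\nu$. The principal
orbit theorem, applied to the actions of the groups $K$, shows that
almost all points are principal. For principal $b$, the inverse of
$\exp_b:\nu_r\to\Sigma$ extends to a submersion
$\bar\Gamma\Sigma\to\nu_r$ whose fibers are orbits. We regard it as a map
\[
\mu_0:\;U_b\longrightarrow\nu_r\subset\R^m,\qquad m=\dim\nu,
\]
on an open union of leaves $U_b\subset U$. For $s<r$, the set
$S_s=\{|\mu_0|\leq s\}$ is closed in $U$. Hence, for
$f\in C_c^\infty(\nu_r)$, the function $f(\mu_0)$ extends by zero to a
smooth function on $U$. For the moment, $m=0$ is allowed.

\section{First integrals}\label{sec:int}

In this section we fix a principal point $b$. We take $r$ so small that
$\Sigma$ lies in a coordinate ball on which $\theta_T=\ddb\phi$.

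\subsection{Extension across the degeneracy locus}

Let $y\in S_s$. Composing the projection along the plaques with an
element of $\bar\Gamma$, we get a germ of a holomorphic submersion
$z:(M,y)\to T$ with $z^*\theta_T=\theta$. The point $z(y)$ lies in a
compact subset of $\Sigma$ depending only on $s$.

\begin{lemma}\label{lem:jets}
In a fixed finite atlas of $M$, the derivatives of $z$ at $y$ of each
order are bounded independently of $y\in S_s$. In particular, for
$f\in C_c^\infty(\nu_r)$, all derivatives of $f(\mu_0)$ are bounded on
$U$.
\end{lemma}

\begin{pf}
Let $k\geq1$, and assume the bound for the derivatives of order less than
$k$. Let $I$ be a multi-index of length $k$. Since $z$ is holomorphic,
the chain rule gives, at $y$,
\[
\partial^I\bar\partial^I(\phi\circ z)=
\sum_{j,l}\phi_{j\bar l}\,\partial^Iz_j\,\overline{\partial^Iz_l}
+O\big(1+|\partial^Iz|\big).
\]
The left side is a derivative of a coefficient of $\theta$, so it is
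bounded. The matrix $\phi_{j\bar l}$ is uniformly positive definite.
Hence $\partial^Iz$ is bounded.
\end{pf}

Put $\psi=\log(\theta^n\wedge\omega^n/\omega^{2n})-C$, with $C$ chosen so
that $\psi\leq0$. The function $e^\psi$ is smooth on $M$, and
$U=\{\psi>-\infty\}$. Near $y$ we have
\[
\psi=\log\det(\phi_{j\bar l})\circ z+
\log|dz_1\wedge\dots\wedge dz_n|^2+\text{const}.
\]
The second term is the logarithm of the squared norm of a holomorphic
section of $\Omega^n_M$, a bundle with bounded curvature. It follows that
\begin{equation}\label{eq:psi}
\ddb\psi\geq-C\omega\quad\text{on }S_s .
\end{equation}

\begin{proposition}\label{prop:remove}
Let $f$ be a smooth function on $U$, supported in $S_s$, all of whose
derivatives are bounded. Then there is $\tilde f\in C^\infty(M)$ which
equals $f$ on $U$ and vanishes almost everywhere on $M\setminus U$.
\end{proposition}

\begin{pf}
Choose a cutoff function $\chi=\chi(\mu_0)$ equal to 1 on $S_s$ and
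supported in $S_{s'}$, $s<s'<r$. Its gradient is bounded. For $R\geq1$
put $\eta_R=\max(0,1+\psi/R)$. Then $\chi^2\eta_R$ is a Lipschitz
function with compact support in $U$. By \eqref{eq:psi},
$\int\chi^2\eta_R\,\Delta\psi\geq-C$, where
$\Delta=\operatorname{div}\nabla$. Integrate by parts, and use
$\nabla\psi=R\,\nabla\eta_R$ on $\{\eta_R>0\}$. We obtain
\[
R\,\|\chi\nabla\eta_R\|_{L^2}^2\leq C+CR\,\|\chi\nabla\eta_R\|_{L^2}.
\]
So $\chi\nabla\eta_R$ is bounded in $L^2$. It tends to zero pointwise on
$U$, and therefore in $L^1$.

The functions $f\eta_R$ are Lipschitz on $M$. In $L^1$, they converge to
$1_Uf$, and their gradients converge to $1_U\nabla f$. So the
distributional gradient of $1_Uf$ is $1_U\nabla f$. The same argument
applies to the iterated derivatives of $f$ along smooth vector fields on
$M$. Thus all distributional derivatives of $1_Uf$ are bounded, and
$1_Uf$ agrees almost everywhere with a smooth function.
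\end{pf}

\begin{corollary}\label{cor:proper}
For $0<s<r$, there is an open set $V\subset M$ with
$V\cap U=\{|\mu_0|<s\}$ and $V\setminus U$ of measure zero, such that
$\mu_0$ extends to a proper smooth map $\mu:V\to\nu_s$.
\end{corollary}

\begin{pf}
Choose $f\in C^\infty_c(\nu_r)$ which is positive on $\nu_s$ and zero
elsewhere. By Lemma~\ref{lem:jets} and Proposition~\ref{prop:remove}, the
maps $f(\mu_0)$ and $f(\mu_0)\mu_0$ have smooth extensions $F_0:M\to\R$
and $F:M\to\R^m$. Put $V=\{F_0>0\}$ and $\mu=F/F_0$. The set
$V\setminus U$ has measure zero, so $F_0=f(\mu)$ on $V$ by continuity.
Hence $\mu(V)\subset\nu_s$. On the preimage of a compact subset of
$\nu_s$, the function $F_0$ is bounded away from zero. This preimage is
therefore closed in $M$.
\end{pf}

\subsection{Existence of a non-constant first integral}

\begin{proposition}\label{prop:m}
If $\alpha$ is irrational, then $m\geq1$.
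\end{proposition}

\begin{pf}
Suppose that $m=0$. Then $V$ is compact, so $V=M$. Thus $U=S_s$, and $U$
has full measure. By \eqref{eq:psi}, $\psi$ is quasi-plurisubharmonic on
$M$; the mean value inequality is trivial where $\psi=-\infty$. Its
Lelong numbers are finite, so $e^\psi$ vanishes to finite order at every
point.

Consider the line bundle $\det N$ on $U$, with the metric given by
$\theta$. Its curvature form $\rho$ is locally the pullback of the Ricci
form of $\theta_T$, so
\begin{equation}\label{eq:ricci}
-C\theta\leq\rho\leq C\theta .
\end{equation}
The projection $TU\to N$ defines a holomorphic section $J$ of
$\Omega^n_U\otimes\det N$, and $|J|^2$ is a constant multiple of
$e^\psi$. By Lemma~\ref{lem:jets}, all covariant derivatives of $J$ are
bounded.

We claim that $\det N$ extends to a smooth line bundle with connection on
$M$. In coordinates near $x\in M$, the components of $J$ and of its
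covariant derivatives are sections $s_i$ of $\det N$. By
Proposition~\ref{prop:remove}, applied after multiplication by a bump
function, the products $\langle s_i,s_j\rangle$ and
$\langle\nabla s_i,s_j\rangle$ extend smoothly over $x$. Some derivative
of $|J|^2$ is non-zero at $x$. By the Leibniz rule, $|s_i|^2$ is then
non-zero at $x$ for some $i$. Use such sections $s$ as local frames. The
transition functions $\langle s',s\rangle/|s|^2$ and the connection forms
$\langle\nabla s,s\rangle/|s|^2$ extend smoothly, which proves the claim.

So $\rho$ extends smoothly to $M$, and $[\rho]/2\pi$ is integral. By
\eqref{eq:ricci}, the classes $C\alpha\pm[\rho]$ are nef. Their sum is
isotropic, and $q$ is Lorentzian on $H^{1,1}(M,\R)$, so
$[\rho]\in\R\alpha$. As $\alpha$ is irrational, $[\rho]=0$.

Write $\rho=\ddb u$ on $M$, and multiply the metric of $\det N$ by $e^u$.
The new metric is flat. Since $\omega$ is Ricci-flat, Bochner's formula
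shows that $\Delta|J|^2$ is now a positive multiple of $|\nabla J|^2$ on
$U$. The function $|J|^2$ is smooth on $M$ and $U$ is dense, so $|J|^2$
is constant. Then $U=M$ and $\nabla J=0$. Therefore $\F$ is a parallel
subbundle of $TM$. This is impossible, because the holonomy group
$Sp(n)$ acts irreducibly.
\end{pf}

\section{The rational hull of a semipositive class}\label{sec:hull}

\subsection{Closed multiples of $\theta^n$}

\begin{lemma}\label{lem:weight}
Let $f\in C^\infty(M)$ be a real function such that $f\theta^n$ is
closed. Then $[f\theta^n]$ is a multiple of $\alpha^n$.
\end{lemma}

\begin{pf}
Put $a=[f\theta^n]$ and $\omega_\epsilon=\theta+\epsilon\omega$. Let
$\|a\|_{\omega_\epsilon}$ be the $L^2$-norm of the harmonic
representative of $a$. The pointwise $\omega_\epsilon$-norm of
$f\theta^n$ is bounded as $\epsilon\to0$. The volume of $\omega_\epsilon$
is $O(\epsilon^n)$, since $\theta^{n+1}=0$. Hence
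\begin{equation}\label{eq:decay}
\|a\|_{\omega_\epsilon}=O(\epsilon^{n/2}).
\end{equation}
By Weil's formula for the Hodge star, this norm is determined by the
cohomology ring, the integral, the Hodge decomposition and the K\"ahler
class. In the middle degree $2n$, it does not change when the K\"ahler
class is rescaled.

Write $[\omega]=c\alpha+\alpha'$, with $c>0$ and $\alpha'$ isotropic.
Define $Y\in\mathfrak{so}(H^2(M,\R),q)$ by $Y\alpha=\alpha$,
$Y\alpha'=-\alpha'$, and $Y=0$ on $\{\alpha,\alpha'\}^\perp$. It acts on
$H^*(M)$ by Theorem~\ref{thm:LLV}. By Witt's theorem, $Y$ is conjugate
over $\C$ to the operator equal to $(j-k)/2$ on $H^{j,k}(M)$. So $Y$ is
diagonalizable on $H^{2n}(M)$, and its largest eigenvalue is $n$, with
multiplicity $h^{2n,0}=1$. The corresponding eigenvector is $\alpha^n$.

The ring automorphisms $\tau^Y$, $\tau>0$, preserve the integral and the
Hodge decomposition. For $\tau^2=(1+c\epsilon)/(c\epsilon)$, the class
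$\tau^Y[\omega]$ is a positive multiple of $[\omega_\epsilon]$. Now
\eqref{eq:decay} reads $\|\tau^{-Y}a\|_\omega=O(\tau^{-n})$ as
$\tau\to\infty$. Thus $a$ has no component with eigenvalue less than $n$.
\end{pf}

\subsection{Galois conjugates and supports}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
We may assume that $\alpha$ is irrational. Take the proper map
$\mu:V\to\nu_s$ of Corollary~\ref{cor:proper}. For a non-empty open set
$O\subset\nu_s$, let $I(O)$ be the image of
\[
H^{2n}_c(\mu^{-1}(O),\C)\longrightarrow H^{2n}(M,\C).
\]
This subspace is defined over $\Q$. Choose a non-zero function $f\geq0$
in $C^\infty_c(O)$. The form $f(\mu)\theta^n$ has compact support in
$\mu^{-1}(O)$. It is closed, because $\mu$ is constant on the leaves, and
its product with $\omega^n$ has positive integral. By
Lemma~\ref{lem:weight}, $\alpha^n\in I(O)$. Therefore
\begin{equation}\label{eq:support}
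\sigma(\alpha)^n\in I(O)\quad\text{for all }
\sigma\in\operatorname{Aut}(\C).
\end{equation}

By Proposition~\ref{prop:m}, the ball $\nu_s$ contains two disjoint
non-empty open sets $O_1$, $O_2$. The product of $I(O_1)$ and $I(O_2)$ is
zero. All conjugates of $\alpha$ are isotropic, so \eqref{eq:fujiki} and
\eqref{eq:support} give
\[
\lambda\,q(\sigma(\alpha),\sigma'(\alpha))^n
=\int_M\sigma(\alpha)^n\wedge\sigma'(\alpha)^n=0
\]
for all $\sigma,\sigma'$. The conjugates span $W\otimes\C$, and hence
$q|_W=0$. The remaining assertions follow from the signatures of $q$ on
$H^2(M,\R)$ and $H^{1,1}(M,\R)$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:main}]
In (i), the rational hull of $L$ lies in $H^{1,1}(M)$, so it is a line by
Theorem~\ref{thm:main}. Then $L$ is a positive multiple of a semipositive
line bundle, to which Theorems~\ref{thm:V} and \ref{thm:SYZ} apply.

For (ii), semiample classes are clearly semipositive. It remains to treat
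a semipositive $L$ with $q(L,L)>0$. In this case $M$ is projective
(\cite{Huy}), and $L$ is nef and big. Since $K_M=0$, it is semiample by
the base point free theorem for $\R$-divisors
(\cite[Theorem 3.9.1]{BCHM}).

Finally, a semipositive isotropic ray is determined by its rational hull.
There are countably many rational subspaces, which gives (iii).
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:leaves}]
Suppose that $\dim W=1$, and take the fibration given by
Theorem~\ref{thm:SYZ}. On each smooth fiber, $\theta$ is semipositive and
exact, so it vanishes. Hence $\theta$ is a pullback over the set of
regular values. The smooth fibers over this set which meet $U$ are
leaves. This proves (i).

Now let $\alpha$ be irrational. Countably many of the sets $V$ from
Corollary~\ref{cor:proper} cover almost all of $U$, and each has
$m\geq1$. By the theorems of Sard and Fubini, almost every value of $\mu$
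is regular, and its fiber $Z$ meets $U$ in a set of full measure. On
$V\cap U$ the map $\mu$ is a submersion, so almost every $x\in V\cap U$
lies on such a fiber. By \eqref{eq:orbits}, we may also assume that the
leaf through $x$ is dense in $Z\cap U$. Its closure is then $Z$. As $\mu$
is proper, it is a trivial fibration over a small ball $O$ around
$\mu(x)$.

The space $W$ is not contained in $H^{1,1}(M)$, so
$q(\sigma(\alpha),\Omega)\neq0$ for some $\sigma$. Then
$\int_M\sigma(\alpha)^n\wedge\Omega^n\neq0$ by \eqref{eq:fujiki}. By
\eqref{eq:support}, $\Omega^n$ is not exact on
$\mu^{-1}(O)\cong Z\times O$, and thus not on $Z$. In particular,
$\Omega^n|_Z$ is non-zero at some point of $Z\cap U$. At this point
$\Omega^n$ is divisible by $dz_1\wedge\dots\wedge dz_n$. So this $n$-form
is non-zero on $TZ/\F$, a real vector space of dimension $2n-m$. We
conclude that $m\leq n$.
\end{pf}

\section{Irrational semipositive classes}

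\begin{theorem}\label{thm:examples}
For every $n\geq1$ and $d\in\{1,2,3\}$, there is a K3 surface $X$ whose
Hilbert scheme $X^{[n]}$ carries a parabolic semipositive form with
$\dim W=d$.
\end{theorem}

\begin{pf}
For $d=1$, use the Lagrangian fibration induced by an elliptic fibration
on $X$.

Let $\mathcal N$ be a flat line bundle on an elliptic curve, with
monodromies $e^{2\pi\sqrt{-1}p_1}$ and $e^{2\pi\sqrt{-1}p_2}$. We take
$(p_1,p_2)=(\sqrt2,0)$ if $d=2$, and $(\sqrt2,\sqrt3)$ if $d=3$. These
bundles are Diophantine: the distance from $\mathcal N^k$ to the trivial
bundle is bounded below by a negative power of $k$, up to a constant.
Let $x$ be a flat coordinate on the curve, $w$ a flat fiber coordinate,
and $t=\log|w|$. For a Diophantine bundle, Koike and Uehara (\cite{KU})
construct a K3 surface $X$ containing a copy of the {\bf neck}
$\{|t|<\delta\}\subset\mathcal N$, for some $\delta>0$. The neck
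separates $X$ into two parts. Extend $t$ continuously to $X$ by the
values $\pm\delta$.

Let $G_1$ be a smooth convex function on $\R$, of slope 0 for
$t\leq-\delta/2$ and of slope 1 for $t\geq\delta/2$. The form
$\ddb G_1(t)$ extends by zero from the neck to a parabolic semipositive
form $\theta_1$ on $X$. Let $Z$ be the 3-torus $\{t=0\}$. Up to a non-zero
factor, $[\theta_1]$ is the image of $[d\arg w]$ under the Gysin map
$H^1(Z)\to H^2(X)$. The periods of $d\arg w$ are $2\pi$, $\pm2\pi p_1$,
$\pm2\pi p_2$, so its rational hull in $H^1(Z,\Q)$ has dimension $d$.

The Gysin map is injective. Indeed, $\mathcal N$ is not torsion, so
Laurent expansion shows that holomorphic functions on the neck are
constant. Thus $\Omega$ is a constant multiple of $dx\wedge dw/w$ there.
A constant real 1-form $a$ in the kernel satisfies
$a\wedge dx\wedge d\arg w=0$, and so $a\in\R\,d\arg w$. The kernel is a
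rational subspace of this irrational line, hence zero. This settles the
case $n=1$.

For general $n$, choose $0<\epsilon\ll\delta/n$. For
$I\subset\{1,\dots,n\}$, define a function on $X^n$ by
\[
f_I=\sum_{i\in I}t(x_i)+\epsilon|I|^2 .
\]
Let $G$ be the regularized maximum of the $f_I$ (\cite[I.5.18]{Dem}).
This is a smooth, symmetric, convex function of the $f_I$ which commutes
with adding a common constant. We choose it to be independent of any
entry lying more than $\epsilon/4$ below the largest one, and call such
entries inactive.

If $t(x_i)>\delta/2$, the $f_I$ with $i\notin I$ are inactive. If
$t(x_i)<-\delta/2$, those with $i\in I$ are inactive. Suppose that
$|t(x_i)-t(x_j)|<\epsilon$, $i\in I$ and $j\notin I$. Then
\[
f_{I\cup\{j\}}+f_{I\setminus\{i\}}-2f_I=t(x_j)-t(x_i)+2\epsilon>\epsilon,
\]
so $f_I$ is inactive as well.

Fix a configuration $(x_1,\dots,x_n)$, and group its points into clusters
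of equal points. Subtract from $G$ the terms $t(x_i)$ for those $i$ with
$t(x_i)>\delta/2$ in this configuration. Nearby, the result is a smooth
convex function of the sums of $t$ over the clusters inside the neck.
These sums are real parts of holomorphic functions on the symmetric power
$X^{(n)}$. Two local potentials obtained in this way differ by such sums.
Pulling them back and applying $\ddb$, we get a smooth closed form
$\theta_n\geq0$ on $X^{[n]}$, whose class comes from $H^2(X^{(n)},\R)$.

The function $G-\sum_iG_1(t(x_i))$ is smooth on $X^n$. So the
corresponding class on $X^n$ is $\sum_i{\rm pr}_i^*[\theta_1]$. This
means that $[\theta_n]$ is the image of $[\theta_1]$ under the natural
embedding $H^2(X)\to H^2(X^{[n]})$, which is defined over $\Q$ and
preserves $q$ (\cite{Bea}). Hence $\theta_n$ is parabolic, with
$\dim W=d$.
\end{pf}

\begin{remark}
Two questions are left open. In Theorem~\ref{thm:leaves} (ii) we expect
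that always $m=n$, so that $\dim_\R Z=3n$. We have proved this only for
$n=1$. Also, Theorem~\ref{thm:main} leaves countably many irrational rays
on each $M$ as candidates, and we do not decide which of them are
semipositive.
\end{remark}

\end{document}
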